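# Beyond the 1/L barrier: Global convergence under the weak Minty condition by stepsize continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order methods for constrained nonconvex-nonconcave minimax problems are known to converge under the weak Minty variational inequality (MVI) when its constant $\rho$ and the Lipschitz constant $L$ satisfy $\rho L<1$. We show that $\rho$ can be arbitrary, provided that the resolvent is locally $M$-Lipschitz near the points where the Minty inequality fails, for stepsizes up to the size of the failure. This condition holds automatically when $\rho L<1$. For smooth unconstrained problems it concerns only the negative real spectrum of the Jacobian. Our method uses the same oracles as extragradient and keeps the dimension-free $O(1/k)$ rate for the squared residual. For $\rho L>1$ its complexity carries a factor $(\rho L)^{O(M)}$, and we prove that a factor $(\rho L)^M$ is necessary. As an application we prove global convergence on the Forsaken game, where $\rho L>18$.

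## 1 Introduction

Stationary points of nonconvex-nonconcave minimax problems are hard to compute in general (Daskalakis et al., 2021), and standard methods can be attracted to limit cycles (Hsieh et al., 2021). The weak MVI of Diakonikolas et al. (2021) restores global convergence. It asks for a solution $z^\star$ such that $\langle v,z-z^\star\rangle\ge-\rho\|v\|^2$ on the graph of the operator. Throughout, larger $\rho\ge 0$ means less monotone, so our $\rho$ is the negative of the one in Pethick et al. (2022).

The main theorem of Pethick et al. (2022, Thm. 3.1) gives an $O(1/k)$ rate for constrained problems with $\rho L<1/2$. Later work extended this to $\rho L<1$ (Alacaoglu et al., 2024; Pethick et al., 2025). These conditions compare the worst violation of the Minty inequality with the worst curvature, even when the two occur at different points. They also treat every direction of curvature as harmful. The Forsaken game, which is the motivating example of Pethick et al. (2022), lies far outside both ranges.

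**Contributions.** We replace the bound on $\rho L$ by a local condition on the resolvent, with a modulus $M$ (Assumption I(iv)).

1. We give a first-order method with the $O(1/k)$ rate for every $\rho$ under this condition (Theorem 3.1). The class contains all problems with $\rho L<1$. For $\rho L\ge1$, a residual $\varepsilon$ is reached from distance $R$ with $(\rho L)^{3.5M}R^2/(\rho\varepsilon)^2$ oracle calls, up to factors polynomial in $M$ and in the inverse of a locality radius.
2. We prove a lower bound of order $M^{-4}(\rho L)^{M}R^2/(\rho\varepsilon)^2$ for all deterministic methods (Theorem 3.2). Thus the dependence on $\varepsilon$ is optimal, and the exponent of $\rho L$ is optimal up to a factor $3.5$.
3. We reduce the condition to a pointwise test on the Jacobian (Proposition 4.1) and verify it for Forsaken (Proposition 5.1).

**Related work.** The admissible value of $\rho L$ grew from $1/8$ (Diakonikolas et al., 2021) to $1/2$ (Pethick et al., 2022), and to $1-1/e$ without constraints (Fan et al., 2024). Alacaoglu et al. (2024) reached $\rho L<1$ with inexact proximal steps, and Pethick et al. (2025) removed a logarithmic factor from their complexity. A recent preprint (arXiv:2612.33860) reports the same range for fixed-step optimistic gradient. Evens et al. (2023) allow any $\rho$, but need exact resolvents of the whole operator at a stepsize larger than $\rho$. The ellipsoid methods of Anagnostides et al. (2025) and Soleymani et al. (2026) depend on the dimension and need a small weak Minty constant.

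Our outer step is the halfspace projection of Solodov and Svaiter (1999), in the weak Minty form of Pethick et al. (2022; 2025). Our inner solver is related to the nested continuation method of Gaponenko (1986) for monotone equations. The regularity condition is the Lipschitz part of strong regularity (Robinson, 1980), which Pennanen (2002) used for local convergence of the proximal point method. The lower bound combines the potential-theoretic view of Krylov methods (Driscoll et al., 1998; Azizian et al., 2020) with a chain construction and a resisting rotation (Carmon et al., 2020).

## 2 Problem formulation and preliminaries

We seek $z\in\mathbb R^n$ with
$$0\in Tz:=Az+Fz. \tag{2.1}$$
The problem $\min_x\max_y\varphi(x,y)+g(x)-h(y)$, with $\varphi$ smooth and $g,h$ proper, closed and convex, corresponds to $F=(\nabla_x\varphi,-\nabla_y\varphi)$ and $A=(\partial g,\partial h)$. An *oracle call* is one evaluation of $F$ and one of a resolvent $J_{\gamma A}=(\mathrm{id}+\gamma A)^{-1}$.

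Given $z^\star\in\operatorname{zer}T$ and $p=(z,v)\in\operatorname{gph}T$, define the *violation*
$$\varrho(p):=\frac{\max\{0,-\langle v,z-z^\star\rangle\}}{\|v\|^2},\qquad \varrho(p):=0\ \text{ if }v=0.$$
We say that $T$ is *$(\gamma,M)$-regular on* $U\subseteq\mathbb R^n\times\mathbb R^n$ if
$$\|z_1-z_2\|\le M\|z_1-z_2+\gamma(v_1-v_2)\|\quad\text{for all }(z_1,v_1),(z_2,v_2)\in U\cap\operatorname{gph}T. \tag{2.2}$$
This says that the branch of $J_{\gamma T}$ determined by $U$ is $M$-Lipschitz.

**Assumption I.** In problem (2.1):

1. (i) $A$ is maximally monotone.
2. (ii) $F$ is $L$-Lipschitz.
3. (iii) There are a nonempty $\mathcal S^\star\subseteq\operatorname{zer}T$ and $\rho<\infty$ such that $\varrho(p)\le\rho$ for all $z^\star\in\mathcal S^\star$ and $p\in\operatorname{gph}T$.
4. (iv) There are an integer $M\ge2$ and $\kappa\in(0,1]$ such that, for all $z^\star\in\mathcal S^\star$, $p=(z,v)\in\operatorname{gph}T$ and $0<\gamma\le\varrho(p)$, the operator $T$ is $(\gamma,M)$-regular on
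$$U(p):=\{(z',v'):\ \|z'-z\|\le\kappa\varrho(p)\|v\|,\ \|v'-v\|\le\kappa\|v\|\}.$$

Item (iii) is the weak MVI with no restriction on its constant. Item (iv) asks nothing at points where the Minty inequality holds. The assumption is preserved when $L,\rho,M$ increase or $\kappa$ decreases, so we may and do take $\rho\ge1/L$ in the algorithm.

**Example 1 (the known range).** Suppose that $\langle Fz_1-Fz_2,z_1-z_2\rangle\ge-\mu\|z_1-z_2\|^2$ for all $z_1,z_2$, with $\mu\ge0$. This always holds with $\mu=L$. For $\gamma\mu<1$, the operator $\mathrm{id}+\gamma T$ is $(1-\gamma\mu)$-strongly monotone, so (2.2) holds on the whole space with constant $(1-\gamma\mu)^{-1}$. Hence (iv) is automatic, with $\kappa=1$, when $\rho\mu<1$, and in particular when $\rho L<1$.

**Example 2 (no negative real spectrum).** Let $A\equiv0$ and $F\in C^1$, with Jacobian $JF$. Suppose that $\|(I+\gamma JF(z))^{-1}\|\le M$ for all $z$ and all $\gamma\le\rho$. By Hadamard's global inversion theorem, $\mathrm{id}+\gamma F$ has an $M$-Lipschitz inverse, so (iv) holds with $\kappa=1$. The eigenvalues of $JF$ may have large negative real parts.

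## 3 Generalizing AdaptiveEG+

The AdaptiveEG+ method of Pethick et al. (2022) projects $z^k$ onto a halfspace built from one forward-backward step. We build the halfspace by following the solution of $z^k\in z+\gamma Tz$ as $\gamma$ increases. If this path can be followed beyond $\gamma=\rho$, the weak MVI gives a separating halfspace. If it is lost earlier, then regularity has failed. By Assumption I(iv) the violation at the current point must then be smaller than $\gamma$, and we again obtain a separating halfspace.

Set
$$q=1-\frac1M,\qquad\gamma_{\rm b}=\frac qL,\qquad\theta=1-\frac1{5M},\qquad\eta=\frac{\kappa}{15M}.$$
For a center $c\in\mathbb R^n$, define the residual $r_{\gamma,c}(z,v):=v+(z-c)/\gamma$. The forward-backward step $\mathrm{FB}_{\gamma,c}$ maps $z$ to the pair
$$z'=J_{\gamma A}(c-\gamma Fz),\qquad v'=\frac{c-z'}\gamma+Fz'-Fz\in Tz'.$$
It costs one oracle call when $Fz$ is stored.

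> **Algorithm 1.** $\mathrm{Halve}(\gamma,c,p)$, for $p=(z,v)\in\operatorname{gph}T$.
>
> 1. If $\gamma\le\gamma_{\rm b}$, apply $\mathrm{FB}_{\gamma,c}$ $M$ times starting from $z$, and return the last pair.
> 2. Otherwise set $c'=\theta c+(1-\theta)z$ and return $\mathrm{Halve}\big(\theta\gamma,c',\mathrm{Halve}(\theta\gamma,c',p)\big)$.

> **Algorithm 2 (ContinuationEG+).** Given $z^0$, repeat the following for $k=0,1,\dots$, stopping if a pair with $v=0$ is produced.
>
> 1. Set $\gamma=\gamma_{\rm b}$. Starting from $z^k$, apply $\mathrm{FB}_{\gamma,z^k}$ until the resulting pair $p=(z,v)$ satisfies $\|r_{\gamma,z^k}(p)\|\le\eta\|v\|$.
> 2. Set $\gamma\leftarrow\gamma/(1-\eta/2)$. If $\theta\gamma\ge\rho$, go to step 4.
> 3. Compute $p^+=(z^+,v^+)=\mathrm{Halve}(\gamma,z^k,p)$. If $\|r_{\gamma,z^k}(p^+)\|\le\eta\|v^+\|$, set $p\leftarrow p^+$ and return to step 2.
> 4. Set $\gamma_k=\gamma$, $(\bar z^k,v^k)=p$, and
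> $$\alpha_k=\frac{\langle v^k,z^k-\bar z^k\rangle}{\|v^k\|^2}-\theta\gamma_k,\qquad z^{k+1}=z^k-\alpha_kv^k.$$

**Theorem 3.1.** *Suppose that Assumption I holds with $\rho\ge1/L$. Let $z^\star\in\mathcal S^\star$ and $R=\|z^0-z^\star\|$. Unless Algorithm 2 stops at a zero of $T$, it generates $v^k\in T\bar z^k$ with*
$$\min_{k=0,\dots,m}\|v^k\|^2\le\frac{400M^2L^2R^2}{m+1}. \tag{3.1}$$
*Moreover:*

*(i) a point with $\operatorname{dist}(0,Tz)\le\varepsilon$ is found within*
$$C\,\frac{M^3\log M}{\kappa}\,(\rho L)^{3.5M}\Big(1+\frac{R^2}{\rho^2\varepsilon^2}\Big)$$
*oracle calls, where $C$ is an absolute constant;*

*(ii) $(z^k)$ and $(\bar z^k)$ are bounded and have the same limit points, all of which lie in $\operatorname{zer}T$;*

*(iii) if $\mathcal S^\star=\operatorname{zer}T$, or if $\operatorname{zer}T$ is countable, both sequences converge to a zero of $T$.*

If the weak MVI holds with a constant $\rho_0<1/L$, Example 1 lets us take $\rho=1/L$, $\kappa=1$ and $M=\max\{2,\lceil(1-\rho_0L)^{-1}\rceil\}$. The theorem then recovers the known $O(\varepsilon^{-2})$ complexity, with a constant polynomial in $(1-\rho_0L)^{-1}$.

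### 3.1 Parameter-free variant

The constants need not be known. For each $j\ge2$, run a copy of Algorithm 2 with $L=\rho=M=j$ and $\kappa=1/j$, and give it one in every $2^j$ oracle calls. Assumption I holds with these values for all large $j$. By Theorem 3.1(i), the smallest squared residual found in $N$ calls is $O(1/N)$, with a constant depending on the problem.

### 3.2 Lower bounds

A deterministic method chooses each query point as a function of the previous values of $F$. We count its output as a query.

**Theorem 3.2.** *There is an absolute constant $c>0$ with the following property. Let $M\ge2$, $\rho L\ge1+1/M$ and $0<\rho\varepsilon\le cR/M^2$. For every deterministic method there are $n$ and $F:\mathbb R^n\to\mathbb R^n$ such that:*

*(i) Assumption I holds with $A\equiv0$, $\kappa=1$ and some $z^\star$ with $\|z^\star\|\le R$. In fact, (2.2) holds on the whole space for every $\gamma\le\rho$.*

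*(ii) The method needs at least*
$$\frac c{M^4}\,(\rho L)^M\,\frac{R^2}{\rho^2\varepsilon^2}$$
*queries to find a point with $\|Fz\|\le\varepsilon$.*

For fixed $\kappa$, the complexity of the class is therefore $(\rho L)^{\Theta(M)}R^2/(\rho\varepsilon)^2$, up to factors polynomial in $M$. For fixed $\rho L>1$, taking $M$ of order $\sqrt{R/(\rho\varepsilon)}$ gives a lower bound that is superpolynomial in $1/\varepsilon$. So item (iv) cannot simply be dropped from Theorem 3.1.

## 4 Verifying regularity using local curvature

Compactness turns a pointwise condition into Assumption I. Fix $z^\star\in\operatorname{zer}T$ and let
$$\mathcal V:=\operatorname{cl}\Big\{(\gamma,p):\ p\in\operatorname{gph}T,\ \tfrac1{2L}\le\gamma\le\varrho(p)\Big\}.$$
If $\operatorname{dom}A$ is bounded, then $\mathcal V$ is bounded whenever the weak MVI holds at $z^\star$ with some finite constant. This is because $\|v\|\le2L\|z-z^\star\|$ on $\mathcal V$.

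**Proposition 4.1.** *Let Assumption I(i)–(ii) hold and let $\mathcal V$ be bounded. Suppose that for every $(\gamma,(z,v))\in\mathcal V$, the operator $F$ is $C^1$ near $z$ and one of the following holds:*

*(a) $A\equiv\{0\}$ near $z$, and $-1/\gamma$ is not an eigenvalue of $JF(z)$;*

*(b) the symmetric part of $I+\gamma JF(z)$ is positive definite.*

*Then Assumption I holds with $\mathcal S^\star=\{z^\star\}$ for some $\rho,M,\kappa$.*

Condition (b) holds when $\gamma\|JF(z)\|<1$. It is an a priori counterpart of the condition that the CurvatureEG+ method of Pethick et al. (2022) needs along its trajectory. At interior points, condition (a) is much weaker.

## 5 A toy example

The Forsaken game (Hsieh et al., 2021, Ex. 5.2) is
$$\min_{|x|\le3/2}\ \max_{|y|\le3/2}\ x(y-0.45)+\psi(x)-\psi(y),\qquad\psi(t)=\tfrac14t^2-\tfrac12t^4+\tfrac16t^6.$$
Let $\mathcal C=[-\frac32,\frac32]^2$ and let $A$ be its normal cone. Outside $\mathcal C$ we compose $F$ with the projection onto $\mathcal C$. This makes $F$ globally Lipschitz and does not change $T$. Pethick et al. (2022) observed numerically that CurvatureEG+ escapes the attracting limit cycle of this game.

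**Proposition 5.1.** *For Forsaken, $T$ has a unique zero $z^\star$, and Assumption I holds for some $\rho,M,\kappa$. With these parameters, Algorithm 2 converges to $z^\star$ from every initial point. Every admissible pair $(\rho,L)$ satisfies $\rho L>18$, and there is a point of $\mathcal V$ at which condition (b) fails.*

## 6 Conclusion

The weak MVI yields a dimension-free $O(1/k)$ rate for every value of its constant, provided that the resolvent is regular where the Minty inequality fails. The cost of passing $\rho L=1$ is $(\rho L)^{\Theta(M)}$. We have not determined the constant in this exponent, which lies between $1$ and $3.5$. The lower bound concerns deterministic methods and general operators, so methods that exploit minimax structure may be faster. The constants in Proposition 5.1 come from compactness and are not explicit.

## References

- A. Alacaoglu, D. Kim, S. J. Wright. Revisiting inexact fixed-point iterations for min-max problems: Stochasticity and structured nonconvexity. ICML, 2024.
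- I. Anagnostides, G. Farina, T. Sandholm, B. H. Zhang. A polynomial-time algorithm for variational inequalities under the Minty condition. arXiv:2504.03432, 2025.
- W. Azizian, D. Scieur, I. Mitliagkas, S. Lacoste-Julien, G. Gidel. Accelerating smooth games by manipulating spectral shapes. AISTATS, 2020.
- Y. Carmon, J. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. Math. Program., 2020.
- C. Daskalakis, S. Skoulakis, M. Zampetakis. The complexity of constrained min-max optimization. STOC, 2021.
- J. Diakonikolas, C. Daskalakis, M. I. Jordan. Efficient methods for structured nonconvex-nonconcave min-max optimization. AISTATS, 2021.
- T. Driscoll, K.-C. Toh, L. N. Trefethen. From potential theory to matrix iterations in six steps. SIAM Review, 1998.
- B. Evens, P. Pas, P. Latafat, P. Patrinos. Convergence of the preconditioned proximal point method and Douglas–Rachford splitting in the absence of monotonicity. arXiv:2305.03605, 2023.
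- *Exploring theoretical limits and discovering algorithms by optimizing mathematical proofs.* arXiv:2612.33860, 2026.
- Y. Fan, Y. Li, B. Chen. Weaker MVI condition: Extragradient methods with multi-step exploration. ICLR, 2024.
- Yu. L. Gaponenko. The parameter-extension method for an equation of the second kind with a Lipschitz-continuous and monotone operator. USSR Comput. Math. Math. Phys., 1986.
- Y.-P. Hsieh, P. Mertikopoulos, V. Cevher. The limits of min-max optimization algorithms: Convergence to spurious non-critical sets. ICML, 2021.
- T. Pennanen. Local convergence of the proximal point algorithm and multiplier methods without monotonicity. Math. Oper. Res., 2002.
- T. Pethick, P. Latafat, P. Patrinos, O. Fercoq, V. Cevher. Escaping limit cycles: Global convergence for constrained nonconvex-nonconcave minimax problems. ICLR, 2022; arXiv:2302.09831.
- T. Pethick, I. Mavrothalassitis, V. Cevher. Efficient interpolation between extragradient and proximal methods for weak MVIs. ICLR, 2025.
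- T. Ransford. *Potential Theory in the Complex Plane.* Cambridge University Press, 1995.
- S. M. Robinson. Strongly regular generalized equations. Math. Oper. Res., 1980.
- A. Soleymani, G. Farina, P. Jaillet. Resolvent ellipsoid for Minty set inclusions. arXiv:2611.11691, 2026.
- M. V. Solodov, B. F. Svaiter. A hybrid projection-proximal point algorithm. J. Convex Anal., 1999.

## Appendix A Proofs

### A.1 Proofs of Section 3

Write $|(z,v)|_\gamma:=\max\{\|z\|/\gamma,\|v\|\}$. This norm increases as $\gamma$ decreases.

**Lemma A.1.** *Let $p\in\operatorname{gph}T$ and $\delta=\|r_{\gamma,c}(p)\|$. Suppose that $T$ is $(\gamma',M)$-regular on $\{p':|p'-p|_\gamma\le5M\delta\}$ for every $0<\gamma'\le\theta\gamma$. Then $p^+=\mathrm{Halve}(\gamma,c,p)$ satisfies*
$$\|r_{\gamma,c}(p^+)\|\le\tfrac12\delta,\qquad|p^+-p|_\gamma\le\tfrac52M\delta.$$
*With or without regularity, a call with $\gamma\ge\gamma_{\rm b}$ costs at most $2M(\gamma/\gamma_{\rm b})^{3.5M}$ oracle calls.*

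*Proof.* We use induction on the depth of the recursion. Write $p=(z,v)$ and $p^+=(z^+,v^+)$.

Let $\gamma\le\gamma_{\rm b}$. Since $z=J_{\gamma A}(z+\gamma(v-Fz))$ and $J_{\gamma A}$ is nonexpansive, one step gives $\|z'-z\|\le\gamma\delta$. The new residual is $Fz'-Fz$, of norm at most $q\delta$. After $M$ steps the residual is at most $q^M\delta\le\delta/2$, and $\|z^+-z\|\le\gamma\delta/(1-q)=M\gamma\delta$. Hence $\|v^+-v\|\le\frac32\delta+M\delta\le\frac52M\delta$.

Let $\gamma>\gamma_{\rm b}$, and put $r=r_{\gamma,c}$ and $r'=r_{\theta\gamma,c'}$. For every pair $(z',v')$,
$$r'(z',v')=r(z',v')+\frac{1-\theta}{\theta\gamma}(z'-z). \tag{A.1}$$
In particular $\|r'(p)\|=\delta$. By induction, the first inner call returns $p_1$ with $\|r'(p_1)\|\le\delta/2$ and $|p_1-p|_{\theta\gamma}\le\frac52M\delta$.

The second call needs regularity on a ball of radius at most $\frac52M\delta$ around $p_1$, and this ball lies in the given one. Therefore $\|r'(p^+)\|\le\delta/4$ and $|p^+-p|_{\theta\gamma}\le\frac{15}4M\delta$. We may thus apply (2.2) with stepsize $\theta\gamma$ to $p$ and $p^+$:
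$$\frac{\|z^+-z\|}{\theta\gamma}\le M\|r'(p^+)-r'(p)\|\le\tfrac54M\delta.$$
By (A.1), $\|r(p^+)\|\le\frac14\delta+(1-\theta)\frac54M\delta=\frac12\delta$. Also $\|v^+-v\|\le\frac54\delta+\frac54M\delta\le\frac52M\delta$.

The depth $d$ of the recursion is at most $1+5M\ln(\gamma/\gamma_{\rm b})$, and the cost is $M2^d$. The cost bound follows from $5\ln2<3.5$. ∎

**Lemma A.2.** *Step 1 of Algorithm 2 ends after at most $\lceil M\ln(3/\eta)\rceil$ steps. At step 4, for every $z^\star\in\mathcal S^\star$,*
$$\|r_{\gamma_k,z^k}(\bar z^k,v^k)\|\le\tfrac32\eta\|v^k\|,\qquad\varrho(\bar z^k,v^k)\le\theta\gamma_k. \tag{A.2}$$

*Proof.* Step 1 iterates the $q$-contraction $z\mapsto J_{\gamma_{\rm b}A}(z^k-\gamma_{\rm b}Fz)$. Let $D$ be the distance from $z^k$ to its fixed point. The $i$th iterate is within $q^iD$ of that point. Its residual $r_i$ and its value $v_i$ therefore satisfy
$$\gamma_{\rm b}\|r_i\|\le2q^iD,\qquad\gamma_{\rm b}\|v_i\|\ge(1-3q^i)D.$$
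The test is passed once $q^i\le\eta/3$.

On entering step 2, the residual of $p=(z,v)$ is at most $\eta\|v\|$. Increasing $\gamma$ replaces this residual $r$ by $(1-\frac\eta2)r+\frac\eta2v$, whose norm $\delta$ is at most $\frac32\eta\|v\|$. This proves the first inequality in (A.2).

Suppose that $\varrho(p)>\theta\gamma$ after step 2. Then $\theta\gamma<\rho$, so step 3 is executed. Since $5M\delta\le\frac\kappa2\|v\|$ and $\gamma\le2\varrho(p)$, the ball in Lemma A.1 lies in $U(p)$. By Assumption I(iv) the lemma applies, and it gives
$$\|r_{\gamma,z^k}(p^+)\|\le\tfrac34\eta\|v\|,\qquad\|v^+\|\ge\|v\|-\tfrac\kappa4\|v\|\ge\tfrac34\|v\|.$$
So $p^+$ is accepted. Hence step 4 is reached only when $\varrho(p)\le\theta\gamma$. ∎

**Proof of Theorem 3.1.** The first inequality in (A.2) gives $\langle v^k,z^k-\bar z^k\rangle\ge(1-\frac32\eta)\gamma_k\|v^k\|^2$. Therefore
$$\alpha_k\ge\Big(\frac1{5M}-\frac32\eta\Big)\gamma_k\ge\frac{\gamma_k}{10M}.$$
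The second inequality gives $\langle v^k,z^k-z^\star\rangle\ge\alpha_k\|v^k\|^2$, so
$$\|z^{k+1}-z^\star\|^2\le\|z^k-z^\star\|^2-\alpha_k^2\|v^k\|^2,\qquad\sum_k\gamma_k^2\|v^k\|^2\le100M^2R^2. \tag{A.3}$$
Since $\gamma_k\ge\gamma_{\rm b}\ge1/(2L)$, this proves (3.1).

(i) The test in step 2 ensures $\gamma_k\le\bar\gamma:=\rho/(\theta(1-\eta/2))$. The numbers $q^{-M}$, $\theta^{-M}$ and $(1-\eta/2)^{-M}$ are bounded by absolute constants. Hence $(\bar\gamma/\gamma_{\rm b})^{3.5M}=O((\rho L)^{3.5M})$.

We have $(1-\eta/2)^{3.5M}\le e^{-7\kappa/60}\le1-\kappa/10$. Summing the bound of Lemma A.1 as a geometric series, the calls to Halve in iteration $k$ cost at most $20\kappa^{-1}M(\gamma_k/\gamma_{\rm b})^{3.5M}$. Including step 1, the iteration costs
$$O\big(\kappa^{-1}M\log M\,(\gamma_k/\gamma_{\rm b})^{3.5M}\big)\le O\big(\kappa^{-1}M\log M\,(\rho L)^{3.5M}\big)\,\frac{\gamma_k^2}{\bar\gamma^2}.$$
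If $m$ is the first index with $\|v^m\|\le\varepsilon$, then (A.3) gives
$$\sum_{k\le m}\frac{\gamma_k^2}{\bar\gamma^2}\le1+\frac{100M^2R^2}{\rho^2\varepsilon^2}.$$
This proves the claim.

(ii) By (A.3), $(z^k)$ is bounded and $v^k\to0$. By (A.2), $\|z^k-\bar z^k\|\le2\bar\gamma\|v^k\|\to0$. The claim follows because $\operatorname{gph}T$ is closed.

(iii) If $\mathcal S^\star=\operatorname{zer}T$, apply (A.3) with $z^\star$ a limit point. In all cases (A.3) gives $\|z^{k+1}-z^k\|\to0$, so the set of limit points is connected. If that set is countable, it is a single point. ∎

### A.2 Proofs of Section 3.2

After multiplying $F$ by $\rho$, we may assume $\rho=1$. Put
$$\ell=L-\frac1{5M}>1,\qquad E=\Big\{\lambda\in\mathbb C:\ 1\le|\lambda|\le\ell,\ |\arg(-\lambda)|\ge\frac{1.3}M\Big\}.$$
Bernoulli's inequality gives $\ell^M\ge\frac45L^M$. For $\lambda\in E$ and $\gamma\ge0$,
$$|1+\gamma\lambda|\ge\sin(1.3/M)\ge1.2/M. \tag{A.4}$$

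We use the Bernstein–Walsh inequality (Ransford, 1995, Thm. 5.5.7) in the following form. There is an absolute constant $C_0\ge1$ such that the maximum modulus of a polynomial of degree at most $K$ on a circle is at most $e^{C_0K}$ times its maximum modulus on a half of that circle.

Set $K=\lfloor\ell^M/(64C_0)\rfloor$.

**Lemma A.3.** *Every polynomial $P$ of degree less than $K$ satisfies $\max_{\lambda\in E}|1/\lambda-P(\lambda)|\ge1/22$.*

*Proof.* If $K=0$, then $P=0$ and the claim is clear. Otherwise $\ell^M\ge64$. Call the maximum $\varepsilon_0$, and put
$$Q=\frac{1-\lambda P}{\varepsilon_0},\qquad u=\ln|Q/\lambda|,\qquad D=\ln\ell,\qquad m(\xi)=\max_{|\lambda|=e^\xi}\max\{u,0\}.$$
The function $u$ is subharmonic away from $0$, and $u\le0$ on $E$. Since $E$ contains half of the circle $|\lambda|=\ell$, we have $m(D)\le C_0K$.

Consider the gap $\{\lambda=-e^{\xi+i\phi}:0\le\xi\le D,\ |\phi|\le1.3/M\}$. Since $4\cos1.3>1$, the harmonic function
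$$4\cos(M\phi)\big(m(0)e^{-M\xi}+m(D)e^{M(\xi-D)}\big)$$
dominates $u$ on the boundary of the gap, and hence inside it. At $\xi_0=(\ln8)/M<D$ this gives
$$m(\xi_0)\le\tfrac12m(0)+32C_0K\ell^{-M}\le\tfrac12m(0)+\tfrac12.$$
The maximum principle for $Q$ gives $m(0)\le m(\xi_0)+\xi_0$. Thus $m(0)\le1+2\xi_0\le1+\ln8$, and $1/\varepsilon_0=|Q(0)|\le e^{m(0)}\le8e<22$. ∎

**Lemma A.4.** *There are a real square matrix $B$ and unit vectors $b,g$ with the following properties. Write $h=B^{-1}b$ and $\mathcal K_j=\operatorname{span}\{b,\dots,B^{j-1}b\}$, with $\mathcal K_0=\{0\}$. Then*
$$\|B\|\le\ell,\qquad\|B^{-1}\|\le1,\qquad\|B^\top h\|=1,\qquad g\perp\mathcal K_K,\qquad\langle g,h\rangle\ge\tfrac1{22},$$
*and $\|(I+\gamma B)y\|\ge\frac{1.2}M\|y\|$ for all $y$ and all $\gamma\ge0$.*

*Proof.* Let $P^\star$ minimize the convex function $\max_E|1/\lambda-P|^2$ over real polynomials of degree less than $K$. By the optimality condition for a maximum and Carathéodory's theorem, there are finitely many maximizing points $\lambda_j\in E$ and weights $\omega_j>0$ summing to $1$ such that $P^\star$ also minimizes $\sum_j\omega_j|1/\lambda_j-P(\lambda_j)|^2$. By Lemma A.3, this minimum is at least $22^{-2}$.

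Let $B$ be block diagonal, with $j$th block acting as multiplication by $\lambda_j$ on $\mathbb C\cong\mathbb R^2$, and let $b=(\sqrt{\omega_j})_j$. The weighted sum equals $\|h-P(B)b\|^2$, so $\operatorname{dist}(h,\mathcal K_K)\ge1/22$. Take $g$ to be the normalized component of $h$ orthogonal to $\mathcal K_K$. The remaining claims follow blockwise from the definition of $E$ and (A.4). ∎

**Proof of Theorem 3.2.** Put
$$\sigma=\frac1{20M},\qquad\beta=\frac{4\varepsilon}\sigma,\qquad a=\frac{100\beta}\sigma,\qquad m=\Big\lfloor\frac{R^2}{2a^2}\Big\rfloor.$$
For $c$ small enough, $m\ge1$, and so $m\ge R^2/(4a^2)$. Let $\operatorname{clip}$ be the projection onto $[-\beta,\beta]$, and let $\chi(s)=\min\{1,\max\{0,s/\beta\}\}$.

The variable $z$ consists of $m$ blocks $(t_i,y_i)$, with $t_i$ scalar. Define gates $w_1=1$ and $w_{i+1}=\chi(\langle g,y_i\rangle)$, and set
$$F_{y_i}=By_i-\sigma t_ib,\qquad F_{t_i}=\sigma w_i\operatorname{clip}(t_i-a)-\sigma\langle h,F_{y_i}\rangle.$$
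The point $z^\star$ with $t_i=a$ and $y_i=\sigma ah$ is a zero, and $\|z^\star\|^2\le2ma^2\le R^2$.

*Lipschitz continuity and regularity.* Subtract from $F$ the linear map $(t_i,y_i)\mapsto(0,By_i)$. The remainder consists of the terms
$$-\sigma t_ib,\qquad\sigma w_i\operatorname{clip}(t_i-a),\qquad-\sigma\langle B^\top h,y_i\rangle,\qquad\sigma^2t_i\langle h,b\rangle.$$
As maps of $z$, these have Lipschitz constants at most $\sigma$, $\sqrt2\sigma$, $\sigma$ and $\sigma^2$. Their sum is at most $4\sigma=0.2/M$. Hence $F$ is $L$-Lipschitz. By Lemma A.4, (2.2) holds on the whole space for every $\gamma\le1$.

*Weak MVI.* Since $y_i-\sigma t_ih=B^{-1}F_{y_i}$,
$$\langle Fz,z-z^\star\rangle=\sum_i\Big(\sigma w_i(t_i-a)\operatorname{clip}(t_i-a)+\langle F_{y_i},B^{-1}F_{y_i}\rangle\Big)\ge-\|Fz\|^2.$$

*A small residual opens every gate.* Suppose that $\|Fz\|\le\varepsilon$ and $w_i=1$. Then $\sigma|\operatorname{clip}(t_i-a)|\le2\varepsilon<\sigma\beta$, so $t_i\ge a-\beta\ge0.99a$. Consequently
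$$\langle g,y_i\rangle=\sigma t_i\langle g,h\rangle+\langle g,B^{-1}F_{y_i}\rangle\ge4.5\beta-\varepsilon\ge\beta,$$
and $w_{i+1}=1$. By induction, $\|Fz\|\le\varepsilon$ implies $\langle g,y_m\rangle>0$.

*The chain.* Let $N=m(K+1)$ and $W_0=\{0\}$. For $1\le i\le m$ and $0\le j\le K$, let $W_{(i-1)(K+1)+j+1}$ be the subspace on which $y_i\in\mathcal K_j$ and all blocks after the $i$th vanish. Let $W_{N+1}$ be the whole space, of dimension $n_0$.

Since $g\perp\mathcal K_K$, the gates after block $i$ vanish on the subspace indexed by $(i,j)$. It follows that $F(W_s)\subseteq W_{s+1}$ for $0\le s\le N$. On $W_N$ we have $\langle g,y_m\rangle=0$, and hence $\|F\|>\varepsilon$.

*Rotation.* Let $n=n_0+N+1$. We build an isometry $U:\mathbb R^{n_0}\to\mathbb R^n$ while the method runs on $\tilde F=UFU^\top$. When the query $z^s$ is made, $0\le s\le N$, the map $U$ is already defined on $W_s$. Extend it to $W_{s+1}$ by mapping $W_{s+1}\cap W_s^\perp$ into the orthogonal complement of $UW_s+\operatorname{span}\{z^0,\dots,z^s\}$.

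Then $U^\top z^s\in W_s$, and the answer $\tilde Fz^s\in UW_{s+1}$ does not depend on later choices. Thus $\|\tilde Fz^s\|>\varepsilon$ for all $s\le N$.

The operator $\tilde F$ is the orthogonal sum of a copy of $F$ and the zero map. It therefore inherits the Lipschitz bound, the regularity, and the weak MVI at $Uz^\star$. Finally,
$$N\ge\frac{R^2}{4a^2}\cdot\frac{\ell^M}{64C_0},\qquad a=160000M^2\varepsilon,\qquad\ell^M\ge\tfrac45L^M,$$
which is the stated bound. ∎

### A.3 Proof of Proposition 4.1

Item (iii) holds because $\mathcal V$ is bounded. For $\gamma\le1/(2L)$, Example 1 gives (2.2) on the whole space with constant $2$.

Let $(\gamma,(z,v))\in\mathcal V$. As $z_1,z_2\to z$,
$$Fz_1-Fz_2=JF(z)(z_1-z_2)+o(\|z_1-z_2\|).$$
In case (a), use the invertibility of $I+\gamma JF(z)$. In case (b), take the inner product with $z_1-z_2$ and use the monotonicity of $A$. In both cases $T$ is $(\gamma,m)$-regular on a neighborhood of $(z,v)$, for some $m$.

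For differences $(\Delta z,\Delta v)$ of graph points in that neighborhood,
$$\|\Delta z+\gamma'\Delta v\|\ge\Big(\frac{\gamma'}{\gamma m}-\Big|1-\frac{\gamma'}\gamma\Big|\Big)\|\Delta z\|.$$
So $T$ is $(\gamma',2m)$-regular there for all $\gamma'$ near $\gamma$.

By compactness of $\mathcal V$, there are $M\ge2$ and $r_0>0$ such that $T$ is $(\gamma,M)$-regular on the ball of radius $r_0$ around $p$, for every $(\gamma,p)\in\mathcal V$. If $\varrho(p)\ge1/(2L)$, then $(\varrho(p),p)\in\mathcal V$, so $\varrho(p)$ and $\|v\|$ are uniformly bounded. For small $\kappa$, the set $U(p)$ therefore lies in that ball. ∎

## Appendix B Proof of Proposition 5.1

Let $f=\psi'$, so that $f(t)=\frac12t-2t^3+t^5$ and $f'(t)=5(t^2-0.6)^2-1.3$. On $\mathcal C$,
$$Fz=\big(y-0.45+f(x),\ f(y)-x\big).$$
The function $f$ is odd. On $[0,\infty)$ it increases to a local maximum below $0.0985$ near $0.3002$. It then decreases to a local minimum above $-0.5141$ near $1.0535$, and increases afterwards. We also use
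$$f(1.11)>-0.4953,\quad f(1.33)>0.12,\quad0.4<f(1.375)<0.4032,\quad f(1.4)<0.6,\quad f(1.5)>1.59.$$

**Zeros of $F$.** The function $y-0.45+f(f(y))$ changes sign on $[0.411,0.413]$. This gives a zero $z^\star$ with
$$y^\star\in(0.411,0.413),\qquad x^\star=f(y^\star)\in(0.077,0.079),\qquad f(x^\star)\in(0.037,0.039).$$
Let $(x,y)\in\mathcal C$ be any zero of $F$.

If $|y|>1.3$, then $|f(x)|\ge0.85$. This forces $|x|>1.4$ and then $|y|>1.4$. Thus $\langle Fz,z\rangle=x(f(x)-0.45)+yf(y)>0$, which is impossible.

If $|y|\le1.3$, then successively $|x|\le0.52$, $y\in[0.35,0.55]$ and $|x|\le0.1$. On this rectangle $|f'(x)|\le0.5$ and $|f'(y)|\le0.86$. So the zero is unique and $JF(z^\star)$ is invertible. By compactness, $\|Fz\|\ge c_1\|z-z^\star\|$ on $\mathcal C$ for some $c_1>0$.

**The boundary.** We have
$$\langle Fz,z-z^\star\rangle=(f(x)-f(x^\star))(x-x^\star)+(f(y)-f(y^\star))(y-y^\star).$$
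A coordinate of modulus $1.5$ contributes more than $1.6$. A negative contribution requires modulus below $1.33$, and is then at least $-0.6\cdot1.75=-1.05$. Normal vectors contribute nonnegatively. Hence $\langle v,z-z^\star\rangle>0$ whenever $z\in\partial\mathcal C$ and $v\in Tz$.

Therefore $\operatorname{zer}T=\{z^\star\}$ and $\varrho\le1/c_1$. Moreover $\mathcal V$ is bounded, and each of its points has $z\in\operatorname{int}\mathcal C$, $v=Fz$ and
$$G_\gamma(z):=\langle Fz,z-z^\star\rangle+\gamma\|Fz\|^2\le0.$$
To verify condition (a) of Proposition 4.1, it remains to show that $G_\gamma(z)>0$ whenever $-s=-1/\gamma$ is an eigenvalue of $JF(z)$.

**Negative eigenvalues.** The eigenvalue equation is $(s+f'(x))(s+f'(y))=-1$. So one coordinate $u$ has $f'(u)<-s$, which gives $s<1.3$ and $|u|<1.054$. The two factors differ by at least $2$. Hence the other coordinate $t$ has $f'(t)\ge0.7$, which gives $|t|>1.11$.

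*Case 1: $t=y\in[1.11,1.375]$.* Let $a$ and $b$ be the secant slopes of $f$ between $x^\star,x$ and between $y^\star,y$. We have $b\ge-0.83$. Convexity of $f$ on $[1.11,1.375]$ gives $b\le0.34$. With $c=x^\star$,
$$a=x^4-2x^2+\tfrac12+\big[c(x^3-2x)+c^2(x^2+cx+c^2-2)\big].$$
For $|x|<1.054$ the bracket lies in $[-0.099,0.087]$. Thus $|a|\le0.6$, and
$$s+a<a-f'(x)\le4x^2-4x^4+0.087\le1.087.$$
It follows that $1+ab$, $1+b(s+a)$ and $1+a(s+b)$ are all positive. Since $Fz=\begin{pmatrix}a&1\\-1&b\end{pmatrix}(z-z^\star)\ne0$,
$$G_\gamma(z)=\frac{\gamma}{1+ab}\Big(\big(1+b(s+a)\big)(Fz)_1^2+\big(1+a(s+b)\big)(Fz)_2^2\Big)>0.$$

*Case 2: all other values of $t$.* Since $G_\gamma$ increases with $\gamma$, it suffices to take $\gamma=1/1.3$. Let $t^\star,u^\star$ be the coordinates of $z^\star$ corresponding to $t,u$. Put $\varsigma=\operatorname{sign}t$, and let $\varsigma'=-\varsigma$ if $t=x$ and $\varsigma'=\varsigma$ if $t=y$. Define
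$$\tau=\varsigma(t-t^\star),\quad W=\varsigma(f(t)-f(t^\star)),\quad\nu=\varsigma'(u-u^\star),\quad w=\varsigma'(f(u)-f(u^\star)).$$
Then
$$G_\gamma=W\tau+w\nu+\gamma(W-\nu)^2+\gamma(w+\tau)^2.$$
The stated properties of $f$ give the following bounds.

| range of $t$ | $\tau\ge$ | $W\ge$ | if $\nu>0$: $w\ge$ | if $\nu\le0$: $-\nu\le$ | if $\nu\le0$: $w\ge$ |
|---|---|---|---|---|---|
| $x\ge1.11$ | $1.03$ | $-0.54$ | $-0.44$ | $0.65$ | $0$ |
| $x\le-1.11$ | $1.18$ | $-0.46$ | $-0.60$ | $1.47$ | $-0.18$ |
| $y\le-1.11$ | $1.52$ | $-0.42$ | $-0.48$ | $0.98$ | $-0.07$ |
| $y\ge1.375$ | $0.962$ | $0$ | $-0.554$ | $1.14$ | $-0.14$ |

Suppose $\nu>0$. Every row gives $w+\tau>0.4225\,\tau=\tau/(4\gamma^2)$. Also $\nu+\gamma w\ge0$, because $f'\ge-1.3$. Therefore
$$G_\gamma=\big[(W-\nu)\tau+\gamma(W-\nu)^2\big]+(w+\tau)(\nu+\gamma w+\gamma\tau)\ge-\frac{\tau^2}{4\gamma}+\gamma\tau(w+\tau)>0.$$

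Suppose $\nu\le0$. Every row gives $-\nu\le2\gamma\tau$, $w\ge-0.16\,\tau$ and $W>-0.54\,\tau$. If $w\ge0$, then $w\nu+\gamma(w+\tau)^2\ge\gamma\tau^2$. If $w<0$, the same expression is at least $\gamma(0.84\,\tau)^2$. Both bounds exceed $0.54\,\tau^2$, so $G_\gamma>0$.

Proposition 4.1 and Theorem 3.1(iii) now give convergence to $z^\star$.

**Size of $\rho L$.** At $z=(-0.3,0.8)$ we have $Fz=(0.25157,0.00368)$, which gives $\varrho>1.47$. Also $L\ge f'(1.5)>12.3$. Hence $\rho L>18$. At the same point $f'(0.8)=-1.292$, so the symmetric part of $I+\varrho\,JF(z)$ is not positive definite. ∎
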